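\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\De}{\mathcal{D}_\varepsilon}
\newcommand{\Qe}{\mathcal{Q}_\varepsilon}
\newcommand{\Qt}{\widetilde{\mathcal{Q}}_\varepsilon}
\newcommand{\Be}{\mathcal{B}_\varepsilon}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Div}{div}
\title{Nonlocal-to-Local Convergence of the Degenerate Cahn-Hilliard Equation in Bounded Domains and a Nonlocal Reilly Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

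\begin{document}
\maketitle

\begin{abstract}
We show that weak solutions of the nonlocal Cahn-Hilliard equation with degenerate mobility in a bounded $C^3$-domain converge, along subsequences, to weak solutions of the local equation with Neumann boundary conditions. This solves a problem of Elbar and Skrzeczkowski for all non-negative, radial, compactly supported Lipschitz kernels if $n\ge3$, and for all radially non-increasing ones if $n=2$. The main step is a nonlocal Reilly inequality, which is uniform in the interaction range and requires no boundary condition. It also yields a rate of convergence to smooth separated solutions and identifies the $L^2$-domain of the regional fractional Laplacian.
\end{abstract}

\noindent{\small\textbf{AMS-Classification:} 35B25, 35K35, 35K65, 35R11, 45K05}

\section{Introduction}
Cahn and Hilliard \cite{CH} proposed their equation as a description of phase separation in binary mixtures. With a concentration dependent mobility, it takes the form
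\begin{equation}\label{CH}
\begin{aligned}
\partial_tc&=\Div(m(c)\nabla\mu),&\mu&=-\Delta c+f'(c)&&\text{in }\Omega_T:=(0,T)\times\Omega,\\
m(c)\partial_\bn\mu&=0,&\partial_\bn c&=0&&\text{on }(0,T)\times\partial\Omega,
\end{aligned}
\end{equation}
with $c|_{t=0}=c_0$. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain of class $C^3$ with outer normal $\bn$. The concentration $c$ takes values in $\bar I$, where $I=(0,1)$ or $I=(0,\infty)$, and the mobility vanishes in the pure phases. The basic existence theory is due to Elliott and Garcke \cite{EG}. We assume:
\begin{itemize}
\item[(A1)] $m\in C^1(\bar I)$, $m'$ is bounded, $m>0$ in $I$ and $m=0$ on $\partial I$.
\item[(A2)] $f\in C(\bar I)\cap C^2(I)$, $f''\ge-\alpha$ for some $\alpha\ge0$, the function $q:=mf''$ extends continuously to $\bar I$, and $m(s)^2|f''(s)|\le K(1+s^2+|f(s)|)$ in $I$.
\end{itemize}
This covers $m(c)=c$ with all potentials considered in \cite{ES1}, as well as $m(c)=(c(1-c))^p$, $p\ge1$, with a smooth or the Flory-Huggins potential.

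Particle models lead to a nonlocal equation instead, as Giacomin and Lebowitz \cite{GL} showed for a lattice gas, where $m(c)=c(1-c)$. In a bounded domain, the nonlocal system is
\begin{equation}\label{NLCH}
\begin{aligned}
\partial_tc&=\Div(m(c)\nabla\mu),\qquad\mu=\Le c+f'(c)&&\text{in }\Omega_T,\\
m(c)\partial_\bn\mu&=0&&\text{on }(0,T)\times\partial\Omega,
\end{aligned}
\end{equation}
with $c|_{t=0}=c_{0,\e}$, where
\[
\Le u(x):=\int_\Omega J_\e(x-y)\big(u(x)-u(y)\big)\dd y,\qquad J_\e(x):=\e^{-n-2}J(x/\e).
\]
No boundary condition is imposed on $c$. For the kernel, we assume:
\begin{itemize}
\item[(J1)] $J\ge0$ is radial, Lipschitz, supported in $\overline{B_1(0)}$, and $\int_{\R^n}J(x)|x|^2\dd x=2n$.
\item[(J2)] The marginal $j(r):=\int_{\R^{n-1}}J(x',r)\dd x'$ is non-increasing on $[0,\infty)$.
\end{itemize}
For $n\ge3$, (J2) follows from (J1), because $j(r)=|\mathbb S^{n-2}|\int_r^\infty J(\rho e_1)(\rho^2-r^2)^{(n-3)/2}\rho\dd\rho$. For $n=2$, it holds whenever $J$ is radially non-increasing, e.g.\ for the standard mollifier.

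For constant mobility, the limit $\e\searrow0$ is well understood. Building on \cite{BBM,Ponce}, it was carried out on the torus in \cite{MRST,DRST} and in bounded domains in \cite{DST1,DST2}. Abels and Hurm \cite{AH} proved that $\Le u\to-\Delta u$ strongly in $L^2(\Omega)$ if $u\in H^2(\Omega)$ and $\partial_\bn u=0$, and they obtained rates of convergence. For anisotropic and fractional variants, see \cite{AHK,BF}.

For degenerate mobility, the limit was established on the torus by Elbar and Skrzeczkowski \cite{ES1,ES2}, and for systems in \cite{CES}. Here the energy no longer controls $\nabla\mu$, and one has to use the entropy $\Phi$ given by $\Phi''=1/m$ and $\Phi(\frac12)=\Phi'(\frac12)=0$. Formally,
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Phi(c)\dd x+\Qe(c)+\int_\Omega f''(c)|\nabla c|^2\dd x=0,\qquad\Qe(u):=\int_\Omega\nabla u\cdot\nabla\Le u\dd x.
\]
On the torus, $\nabla$ and $\Le$ commute, so that $\Qe\ge0$. In a bounded domain, their commutator is a boundary term of leading order without a sign. This case is posed as an open problem in \cite[Section 1.4]{ES1}, where two obstacles are named: the entropy estimate is missing, and so is an $L^2$-bound for $\Le c$, which would produce the condition $\partial_\bn c=0$ in the limit. To our knowledge, the problem has remained open.

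We remove both obstacles by proving that, for all $u\in H^1(\Omega)$ and uniformly for small $\e$,
\begin{equation}\label{intro}
\Qe(u)+K\|u\|_{L^1(\Omega)}^2\ge\frac1K\Big(\int_\Omega\!\int_\Omega J_\e(x-y)|\nabla u(x)-\nabla u(y)|^2\dd y\dd x+\|\Le u\|_{L^2(\Omega)}^2\Big).
\end{equation}
This is a nonlocal analogue of the bound for $\|D^2u\|_{L^2}$ in terms of $\|\Delta u\|_{L^2}$ that Reilly's formula \cite{Reilly} gives under Neumann conditions. It implies the convergence of \eqref{NLCH} to \eqref{CH}, including the energy and entropy inequalities. For planar kernels that violate (J2), we show that \eqref{intro} can fail; the convergence problem for those kernels is not settled here.

Our proof adapts the method of \cite{AH}. One treats a flat model by the Fourier transform, freezes the kernel in a chart that preserves the normal, so that odd tangential terms cancel, and localizes with cut-off functions that are constant along the normals. In \cite{AH}, this gives an upper bound for $\Le u+\Delta u$ for regular functions satisfying the boundary condition. We apply it to a lower bound for $\Qe$ on all of $H^1(\Omega)$. The new ingredient is the half-space estimate, in which the commutator is absorbed with an explicit constant smaller than one.

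Section \ref{sec:pre} collects notation and auxiliary inequalities. Section \ref{sec:bdry} studies $\Le$ near flat and curved boundaries, and Section \ref{sec:main} contains the proof of \eqref{intro}. In Section \ref{sec:CH}, we pass to the limit in \eqref{NLCH}, derive a rate by the relative entropy method and close with an application to the regional fractional Laplacian.

\section{Preliminaries}\label{sec:pre}
Let $U=\Omega$ or $U=\R^n_+$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(U)$, and $\|\cdot\|_E$ for the norm of $L^2(E)$. On $\R^n_+$, we define $\Le$ and $\Qe$ in the same way as on $\Omega$. Let $d:=\operatorname{dist}(\cdot,\partial U)$ and $\Sigma_r:=\{x\in U:d(x)<r\}$. We fix a field $\nu\in C_b^2(\bar U)^n$ with $\nu=\nabla d$ near $\partial U$, so that $\nu$ is the \emph{inner} normal on $\partial U$, and we put $\partial_\nu:=\nu\cdot\nabla$. Unless stated otherwise, $\e\in(0,1]$ is sufficiently small. Constants $K$ do not depend on $\e$. We set
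\begin{gather*}
\De(g):=(\Le g,g)=\frac12\int_U\!\int_UJ_\e(x-y)|g(x)-g(y)|^2\dd y\dd x,\qquad N_\e(g)^2:=\|g\|^2+\De(g),\\
\|u\|_\e^2:=\|u\|^2+N_\e(\nabla u)^2+\e^{-2}\|\partial_\nu u\|_{\Sigma_\e}^2\qquad\text{for }u\in H^1(U).
\end{gather*}
The last term penalizes a violation of the Neumann condition. Recall that the Neumann Laplacian is self-adjoint with domain $H^2_N:=\{u\in H^2(\Omega):\partial_\bn u=0\}$ and that its eigenfunctions belong to $C^2(\bar\Omega)$. Finally, we fix an integer $\ell>\frac n2+1$ and let $H^{-\ell}:=H_0^\ell(\Omega)'$.

The first lemma is a quantitative form of well-known facts, cf.\ \cite{BBM,Ponce,DRST}.

\begin{lemma}\label{split}
Every $g\in L^2(U)$ has a decomposition $g=g_1+g_2$, linear in $g$, such that
\begin{equation}\label{dec}
\|g_1\|_{H^1}+\e^{-1}\|g_2\|\le KN_\e(g).
\end{equation}
Moreover, $N_\e(g)\le K\min\{\|g\|_{H^1},\e^{-1}\|g\|\}$, and for fixed $R>0$,
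\begin{gather}
G_R(g):=\e^{-n-2}\iint_{\{x,y\in U:\,|x-y|<R\e\}}|g(x)-g(y)|^2\dd y\dd x\le K_RN_\e(g)^2,\label{range}\\
\e^{-1}\|g\|_{\Sigma_{R\e}}^2\le K_R\big(\|g\|N_\e(g)+\e N_\e(g)^2\big).\label{layer}
\end{gather}
If $U=\Omega$ and $\eta>0$, there are $K_\eta,\e_\eta>0$ such that, for $\e\le\e_\eta$,
\begin{equation}\label{ehr}
\|g\|\le\eta N_\e(g)+K_\eta\|g\|_{H^{-\ell}},\qquad\|u\|_{H^1}\le\eta\|u\|_\e+K_\eta\|u\|_{L^1}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $r_0,\delta>0$ with $J(z)\ge\delta$ whenever $\big||z|-r_0\big|\le2\delta$. Let $x,y\in U$ with $|x-y|<\delta\e$. By the cone condition, the set of $z\in U$ with $\big||z-x|-r_0\e\big|<\delta\e$ has measure at least $\e^n/K$. On this set, $J_\e(x-z)$ and $J_\e(y-z)$ are at least $\delta\e^{-n-2}$. Averaging the inequality $|g(x)-g(y)|^2\le2|g(x)-g(z)|^2+2|g(y)-g(z)|^2$ over it and integrating gives $G_\delta(g)\le K\De(g)$.

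Extend $g$ to a function $\tilde g$ on $\R^n$ by reflection along the normals and a fixed cut-off. Since the reflection is bi-Lipschitz, there is $\delta'>0$ with
\[
\|\tilde g\|_{\R^n}^2+\e^{-n-2}\iint_{\{|x-y|<\delta'\e\}}|\tilde g(x)-\tilde g(y)|^2\dd y\dd x\le KN_\e(g)^2.
\]
Let $g_1$ be the convolution of $\tilde g$ with a standard mollifier of radius $\delta'\e$. Both $|g-g_1|(x)$ and $\e|\nabla g_1|(x)$ are bounded by $K$ times the mean of $|\tilde g(x)-\tilde g|$ over $B_{\delta'\e}(x)$. This proves \eqref{dec}.

Clearly $G_R(g)\le K_R\e^{-2}\|g\|^2$. An $H^1$-extension and the fundamental theorem of calculus give $G_R(g)\le K_R\|g\|_{H^1}^2$. As $\De\le KG_1$, the bound for $N_\e$ follows, and \eqref{dec} yields \eqref{range}. The trace inequality on the surfaces $\{d=r\}$ gives $\|g_1\|_{\Sigma_{R\e}}^2\le K_R\e\|g_1\|\|g_1\|_{H^1}$, which implies \eqref{layer}. Ehrling's lemma for $g_1$ gives the first part of \eqref{ehr}. We apply it to $u$ and $\nabla u$ and use $\|u\|_{H^{-\ell}}+\|\nabla u\|_{H^{-\ell}}\le K\|u\|_{L^1}$ to get the second part.
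\end{proof}

Our functions have only one derivative, so Taylor remainders have to be estimated in the mean. For $u\in H^1(U)$, let $\Rem u(x,y):=u(y)-u(x)-\nabla u(x)\cdot(y-x)$ and
\begin{align*}
M_1u(x)&:=\e^{-n-1}\int_{\partial U\cap B_{2\e}(x)}|u(x)-u(y)|\dd S_y,\\
M_2u(x)&:=\e^{-n-1}\int_{\partial U\cap B_{2\e}(x)}|\Rem u(x,y)|\dd S_y+\e^{-n-2}\int_{U\cap B_{2\e}(x)}|\Rem u(x,y)|\dd y.
\end{align*}

\begin{lemma}\label{taylor}
There is $R>1$ such that $\|M_1u\|\le K\e^{-1}\|\nabla u\|_{\Sigma_{R\e}}$ and $\|M_2u\|\le KN_\e(\nabla u)$.
\end{lemma}
\begin{proof}
Cover $\bar U$ by balls $B_\e(x_i)$ with $\e$-separated centres in $\bar U$. Taking balls away from $\partial U$ and boxes in boundary charts near $\partial U$, we find sets $W_i$ with $U\cap B_{3\e}(x_i)\subset W_i\subset U\cap B_{R'\e}(x_i)$ that are uniformly bi-Lipschitz images of a cube of side $\e$. They have bounded overlap. If $w$ has mean zero on $W_i$, the scaled Poincar\'e and trace inequalities give $\|w\|_{W_i}^2+\e\|w\|_{\partial W_i}^2\le K\e^2\|\nabla w\|_{W_i}^2$. Hence, by the Cauchy-Schwarz inequality,
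\[
\|M_1w\|_{U\cap B_\e(x_i)}^2+\|M_2w\|_{U\cap B_\e(x_i)}^2\le K\e^{-2}\|\nabla w\|_{W_i}^2.
\]
For $M_1$, we subtract a constant from $u$ and sum over those $i$ with $d(x_i)\le3\e$. For $M_2$, we subtract an affine function such that $w$ and $\nabla w$ have mean zero. Then $\Rem u=\Rem w$ and $\|\nabla w\|_{W_i}^2\le K\e^{-n}\iint_{W_i\times W_i}|\nabla u(x)-\nabla u(y)|^2$. Summation and \eqref{range} complete the proof.
\end{proof}

\begin{lemma}\label{dual}
For $u,w\in H^1(\Omega)$, we have $\|u\|_\e\le K\e^{-1}\|u\|_{H^1}$ and
\begin{equation}\label{duality}
|(\nabla u,\nabla w)|\le K\|u\|_\e\big(\|w\|+\e\|\nabla w\|\big).
\end{equation}
If $u\in H^2_N$, then $\|u\|_\e\le K\|u\|_{H^2}$.
\end{lemma}
\begin{proof}
The bounds for $\|u\|_\e$ follow from Lemma \ref{split} and, if $u\in H_N^2$, from Poincar\'e's inequality on $\Sigma_\e$ for $\partial_\nu u\in H_0^1(\Omega)$. For \eqref{duality}, decompose $\nabla u=g_1+g_2$ as in \eqref{dec} and put $z:=(1-d/\e)_+(g_1\cdot\nu)\nu$. Since $\|g_1\cdot\nu\|_{\Sigma_\e}\le K\e\|u\|_\e$, we have $\|z\|_{H^1}+\e^{-1}\|z\|\le K\|u\|_\e$. The field $g_1-z$ is tangential on $\partial\Omega$. Therefore $(\nabla u,\nabla w)=-(\Div(g_1-z),w)+(g_2+z,\nabla w)$, which gives the claim.
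\end{proof}

\section{The Nonlocal Operator near the Boundary}\label{sec:bdry}
For $u\in H^1(U)$, differentiation and an integration by parts in $y$ give
\begin{equation}\label{comm}
\nabla\Le u(x)=\Le\nabla u(x)+\int_{\partial U}J_\e(x-y)\big(u(x)-u(y)\big)\nu(y)\dd S_y.
\end{equation}
Accordingly, we define
\[
\Be u(x):=\int_{\partial U}J_\e(x-y)\big(u(x)-u(y)\big)\dd S_y,\qquad\Qt(u):=\De(\nabla u)+(\partial_\nu u,\Be u).
\]
On $\R^n_+$, we have $\Qt=\Qe$. On $\Omega$, the integral in \eqref{comm} vanishes outside $\Sigma_\e$ and differs from $\nu\Be u$ by at most $KM_1u$. Thus Lemma \ref{taylor} and \eqref{layer} yield
\begin{equation}\label{QQ}
|\Qe(u)-\Qt(u)|\le K\e^{-1}\|\nabla u\|_{\Sigma_{R\e}}^2\le K\|u\|_{H^1}\|u\|_\e+K\e\|u\|_\e^2.
\end{equation}

We start with upper bounds. In the next lemma, the statements about $\|\Le\phi+\Delta\phi\|$ are due to Abels and Hurm \cite[Theorem 4.1, Corollary 4.2]{AH}. We include a proof, since we also need the gradient and the norm $\|\cdot\|_\e$.

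\begin{lemma}\label{upper}
For $u\in H^1(\Omega)$, we have $\|\Le u\|+\e\|\nabla\Le u\|\le K\|u\|_\e$. For $\phi\in H_N^2$,
\[
\|\Le\phi+\Delta\phi\|+\e\|\nabla\Le\phi\|\to0\quad\text{as }\e\searrow0.
\]
If also $\phi\in C^3(\bar\Omega)$, this quantity is at most $K\sqrt\e\|\phi\|_{C^3}$.
\end{lemma}
\begin{proof}
The moments
\[
\int_\Omega J_\e(x-y)(x-y)\dd y\qquad\text{and}\qquad\e\int_{\partial\Omega}J_\e(x-y)(x-y)\dd S_y
\]
vanish for $x\notin\Sigma_\e$ and are of size $O(\e^{-1})$ for $x\in\Sigma_\e$. In the latter case, replace $\Omega$ by the tangent half-space at the boundary point nearest to $x$. Within $B_\e(x)$, this moves the boundary by $O(\e^2)$, so both moments change by $O(1)$. For the half-space, they are parallel to $\nu(x)$, because their tangential parts have odd integrands. Inserting $u(x)-u(y)=\nabla u(x)\cdot(x-y)-\Rem u(x,y)$ into $\Le u$ and $\Be u$, we obtain
\begin{equation}\label{pointwise}
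|\Le u|+\e|\nabla\Le u-\Le\nabla u|\le K\big(\e^{-1}1_{\Sigma_\e}|\partial_\nu u|+|\nabla u|+\e M_1u+M_2u\big).
\end{equation}
Moreover, $\e^2\|\Le\nabla u\|^2\le K\De(\nabla u)$ by the Cauchy-Schwarz inequality. Hence Lemma \ref{taylor} proves the first claim.

Let $\phi\in C^2(\bar\Omega)\cap H_N^2$. Then $\e|\Le\nabla\phi|$ and the right-hand side of \eqref{pointwise} are bounded by $K\|\phi\|_{C^2}$, so $\Sigma_\e$ contributes at most $K\sqrt\e\|\phi\|_{C^2}$. Outside $\Sigma_\e$, Taylor's formula and (J1) bound $|\Le\phi+\Delta\phi|+\e|\nabla\Le\phi|$ by $K$ times the modulus of continuity of $D^2\phi$ at $\e$. This gives the rate, and the convergence on the span of the eigenfunctions. That span is dense in $H_N^2$, and the first claim together with Lemma \ref{dual} provides the uniform bound needed to conclude.
\end{proof}

The lower bound rests on an inequality on the half-line. It involves the Bessel function of order zero, $\Lambda(t):=\frac1\pi\int_0^\pi\cos(t\cos\vartheta)\dd\vartheta$. This formula shows that $\Lambda$ decreases on $[0,\pi]$, that $|\Lambda|\le1$, $|\Lambda'|\le2/\pi$, and that $1-\frac{t^2}4\le\Lambda(t)\le1-\frac{t^2}4+\frac{t^4}{64}$. We also use the classical facts that $\Lambda(2)=0.2238\ldots>\frac29$, that the first minimum of $\Lambda$ has the value $-0.4027\ldots$, and that the subsequent extrema decrease in modulus, cf.\ \cite[Chapter 9]{AS}. In particular, $|\Lambda|\le0.41$ on $[\sqrt3,\infty)$. It follows that, for all $t\ge0$,
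\begin{equation}\label{bessel}
1-\Lambda(t)\le\min\{t/2,\,1.41\},\qquad1-|\Lambda(t)|\ge0.59\min\{1,\,t^2/3\}.
\end{equation}
For the bound $t/2$, use $1-\Lambda\le t^2/4$ on $[0,2]$ and $1-\Lambda\le\frac79+\frac2\pi(t-2)$ on $[2,3]$.

\begin{lemma}\label{oneD}
Let $\lambda\ge0$, $k(s):=\Lambda(\lambda\sqrt{1-s^2})$ for $|s|<1$, and
\[
D_\lambda(g):=\iint_{\{s,t>0,\ |s-t|<1\}}\big(g(s)^2-k(s-t)g(s)g(t)\big)\dd t\dd s.
\]
Then every real $w\in H^1(0,\infty)$ satisfies, with $p:=w(1)-w(0)$ and $\kappa:=0.97$,
\begin{equation}\label{oneDineq}
\Big|w(0)\int_0^1(1-k)w'\dd s\Big|\le\kappa\Big(D_\lambda(w')+\lambda^2D_\lambda(w)+\frac12p^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
In this proof, norms are taken in $L^2(0,\infty)$. Denote the bracket on the right-hand side by $S$, and put $\beta:=\int_0^1(1-|k|)\dd s$ and $G:=\|w'\|^2+\lambda^2\|w\|^2$. With $k=k(s-t)$, we have
\begin{equation}\label{Dsplit}
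D_\lambda(g)=\frac12\iint|k|\big(g(s)-\operatorname{sgn}(k)g(t)\big)^2+\iint(1-|k|)g(s)^2,
\end{equation}
and the last integral is at least $\beta\|g\|^2$. Moreover, $w(0)^2\le2\|w\|\|w'\|$, so that $\lambda w(0)^2\le G$.

Ad $\lambda\le2$: Here $k\ge\frac29$ and $0\le1-k\le\lambda/2$, hence $\int_0^1(1-k)^2\dd s\le\beta\lambda/2$. Since
\[
Y^2:=\int_0^1|w'|^2\dd s=p^2+\frac12\int_0^1\!\!\int_0^1\big(w'(s)-w'(t)\big)^2\dd t\dd s,
\]
identity \eqref{Dsplit} gives $S\ge\frac29Y^2+\beta\lambda w(0)^2$. The left-hand side of \eqref{oneDineq} is therefore at most
\[
\sqrt{\beta\lambda/2}\,|w(0)|\,Y=\frac32\Big(\sqrt{\beta\lambda}\,|w(0)|\Big)\Big(\frac{\sqrt2}3Y\Big)\le\frac34S.
\]

Ad $\lambda\ge2$: Here we use $S\ge\beta G+\frac12p^2$. Let $\omega:=\sup(1-k)$. By \eqref{bessel},
\[
\omega\le\sqrt{1.41\,\lambda/2}\le0.84\sqrt\lambda,\qquad\beta\ge0.59\int_0^1\min\Big\{1,\frac43(1-s^2)\Big\}\dd s=0.59\cdot\frac79>0.458.
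\]
The inequality $a^{1/2}b^{3/2}\le\frac{3^{3/4}}4(a^2+b^2)$ with $a=\lambda\|w\|$ and $b=\|w'\|$ yields $|w(0)|\|w'\|\le0.81\lambda^{-1/2}G$. As $|1-k-\frac\omega2|\le\frac\omega2$, the left-hand side of \eqref{oneDineq} is at most
\[
\frac\omega2|w(0)|\big(|p|+\|w'\|\big)\le\frac\kappa2p^2+\Big(\frac{0.84^2}{8\kappa}+0.42\cdot0.81\Big)G\le\frac\kappa2p^2+0.432\,G.
\]
Since $\kappa\beta>0.444$, this is at most $\kappa S$.
\end{proof}

We can now treat the half-space.

\begin{lemma}\label{half}
There is $\theta_0>0$ such that $\Qe(v)+\|v\|_{H^1}^2\ge\theta_0\|v\|_\e^2$ for all $v\in H^1(\R^n_+)$.
\end{lemma}
\begin{proof}
The marginal of $J_\e$ is $j_\e(r)=\e^{-3}j(r/\e)$. By (J2), $\varrho:=-j_\e'\ge0$ on $(0,\e)$. We claim that, for $\xi\in\R^{n-1}$ and $|s|<\e$,
\begin{equation}\label{rep}
\int_{\R^{n-1}}J_\e(x',s)e^{-ix'\cdot\xi}\dd x'=\int_{|s|}^\e\Lambda\big(|\xi|\sqrt{r^2-s^2}\big)\varrho(r)\dd r.
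\end{equation}
Indeed, the Fourier transforms in $s$ of both sides at $\tau$ equal $\int_0^\e2|\zeta|^{-1}\sin(r|\zeta|)\varrho(r)\dd r$, where $\zeta=(\xi,\tau)$. For the left-hand side, this follows from $\widehat{J_\e}(\zeta)=\widehat{j_\e}(|\zeta|)$. For the right-hand side, cylindrical coordinates on the sphere $r\mathbb S^2\subset\R^3$ give
\[
\int_{-r}^r\Lambda\big(|\xi|\sqrt{r^2-s^2}\big)e^{-is\tau}\dd s=\frac1{2\pi r}\int_{r\mathbb S^2}e^{-iz\cdot(|\xi|,0,\tau)}\dd S_z=\frac{2\sin(r|\zeta|)}{|\zeta|}.
\]
Let $\hat v$ be the unitary Fourier transform of $v$ in $x'$. For given $\xi$ and $r$, put $w(s):=\hat v(\xi,rs)$ and $\lambda:=r|\xi|$. We extend $D_\lambda$ to complex functions by adding the contributions of the real and imaginary parts. Plancherel's theorem and \eqref{rep} give
\begin{align*}
\De(\nabla v)&=\int_{\R^{n-1}}\int_0^\e\big(D_\lambda(w')+\lambda^2D_\lambda(w)\big)\varrho(r)\dd r\dd\xi,\\
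(\partial_nv,\Be v)&=\int_{\R^{n-1}}\int_0^\e\Big(\operatorname{Re}\int_0^1\overline{w'}\,\big(w-kw(0)\big)\dd s\Big)\varrho(r)\dd r\dd\xi.
\end{align*}
The last bracket equals $\frac12|w(1)-w(0)|^2+\operatorname{Re}\big(w(0)\int_0^1(1-k)\overline{w'}\dd s\big)$. Hence Lemma \ref{oneD} implies
\begin{equation}\label{flat}
\Qe(v)\ge(1-\kappa)\Big(\De(\nabla v)+\frac12\int_0^\e\|v(\cdot,r)-v(\cdot,0)\|_{\R^{n-1}}^2\,\varrho(r)\dd r\Big).
\end{equation}

It remains to control the normal derivative. Choose $r_1\in(0,1)$ with $j(r_1)>0$ and decompose $\partial_nv=g_1+g_2$ as in \eqref{dec}. For $r\in[r_1\e,\e]$ and a.e.\ $x'$, comparing $g_1(x',\cdot)$ with its mean over $(0,r)$ gives
\[
\int_0^\e|\partial_nv|^2\dd x_n\le\frac K\e|v(x',r)-v(x',0)|^2+K\int_0^\e\big(\e^2|\partial_ng_1|^2+|g_2|^2\big)\dd x_n.
\]
We multiply by $\e\varrho(r)$, integrate in $x'$ and $r$, and use $\int_{r_1\e}^\e\varrho\dd r=\e^{-3}j(r_1)$. By \eqref{flat}, this yields $\e^{-2}\|\partial_nv\|_{\Sigma_\e}^2\le K(\Qe(v)+\|\nabla v\|^2)$.
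\end{proof}

Next, we pass to a curved boundary. The freezing of the kernel follows \cite[Section 3]{AH}.

\begin{lemma}\label{bent}
Every $x_0\in\partial\Omega$ has a neighbourhood $O$ such that $\Qt(u)\ge K^{-1}\|u\|_\e^2-K\|u\|_{H^1}^2$ for small $\e$ and all $u\in H^1(\Omega)$ that vanish outside $O$.
\end{lemma}
\begin{proof}
After a rigid motion, $x_0=0$ and $\Omega$ lies locally above the graph of $\gamma\in C^3$, where $\gamma(0)=0$ and $\nabla\gamma(0)=0$. The map
\[
F(x):=(x',\gamma(x'))+x_n\,\nu(x',\gamma(x'))
\]
is a $C^2$-diffeomorphism on $B_{2\delta}(0)$ for small $\delta$, and $|DF-\mathrm{Id}|\le K\delta$ there. Until $\delta$ is fixed, constants do not depend on it. Let $O:=F(B_\delta(0))$, $\e\le\delta/10$, and let $v:=u\circ F$, extended by zero to $\R^n_+$. For $x_n\ge0$, we have $d(F(x))=x_n$ and $\partial_nv=(\partial_\nu u)\circ F$. The unit vector $\partial_nF$ is orthogonal to $\partial_iF$ for $i<n$, so that
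\begin{equation}\label{block}
|DF(x)z|^2=|DF(x)(z',0)|^2+z_n^2.
\end{equation}
We compare the two parts of $\Qt(u)$ with those of the half-space form $\Qe(v)$.

Ad $\De(\nabla u)$: After the change of variables, the kernel is $J_\e(F(x)-F(y))\det DF(x)\det DF(y)$. It differs from $J_\e(x-y)$ by at most $K\delta\e^{-n-2}1_{\{|x-y|<2\e\}}$. The transformed gradient $g=DF^{-T}\nabla v$ satisfies, for $|x-y|<2\e$,
\[
\big|g(x)-g(y)-(\nabla v(x)-\nabla v(y))\big|\le K\delta|\nabla v(x)-\nabla v(y)|+K\e|\nabla v(y)|.
\]
Therefore, by \eqref{range},
\begin{equation}\label{Dcomp}
|\De(\nabla u)-\De(\nabla v)|\le K\delta\|v\|_\e^2+K\|v\|_{H^1}\|v\|_\e.
\end{equation}

Ad $(\partial_\nu u,\Be u)$: With $y=(y',0)$ and $\sigma:=\sqrt{1+|\nabla\gamma|^2}$, this term equals
\[
\int_{\R^n_+}\partial_nv(x)\int_{\R^{n-1}}\big(J_\e(x-y)+k_1(x,y)+k_2(x,y)\big)\big(v(x)-v(y)\big)\dd y'\dd x,
\]
where
\begin{align*}
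k_1&:=J_\e\big(DF(x)(x-y)\big)\sigma(x')\det DF(x)-J_\e(x-y),\\
k_2&:=\Big(J_\e\big(F(x)-F(y)\big)\sigma(y')-J_\e\big(DF(x)(x-y)\big)\sigma(x')\Big)\det DF(x).
\end{align*}
Both kernels vanish unless $x_n<\e$ and $|x-y|<2\e$. Since $J$ is Lipschitz, $|k_1|\le K\delta\e^{-n-2}$ and $|k_2|\le K\e^{-n-1}$. By Lemma \ref{taylor}, the contribution of $k_2$ is at most $K\|\partial_nv\|_{\Sigma_\e}\|M_1v\|\le K\|v\|_\e\|v\|_{H^1}$. By \eqref{block}, $k_1$ is even in $x'-y'$ for fixed $x$. Hence the term $\nabla_{x'}v(x)\cdot(x'-y')$ drops out, and
\[
\Big|\int k_1\,\big(v(x)-v(y)\big)\dd y'\Big|=\Big|\int k_1\,\big(x_n\partial_nv(x)-\Rem v(x,y)\big)\dd y'\Big|\le K\delta\Big(\frac{|\partial_nv(x)|}{\e^2}+\frac{M_2v(x)}\e\Big).
\]
Again by Lemma \ref{taylor}, the contribution of $k_1$ is at most $K\delta\|v\|_\e^2$.

Together with Lemma \ref{half}, we arrive at $\Qt(u)\ge(\theta_0-K\delta)\|v\|_\e^2-K\|v\|_{H^1}\|v\|_\e$. We fix $\delta$ with $K\delta\le\theta_0/2$ and apply Young's inequality. Finally, $\|v\|_{H^1}\le K\|u\|_{H^1}$, and $\|u\|_\e\le K\|v\|_\e$ by \eqref{Dcomp}.
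\end{proof}

\section{Main Result}\label{sec:main}
The local estimates combine to the nonlocal Reilly inequality.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^3$-domain and let $J$ satisfy \textup{(J1)}. If $n=2$, assume also \textup{(J2)}. Then there are $K,\e_0>0$ such that
\begin{equation}\label{reilly}
\int_\Omega\nabla u\cdot\nabla\Le u\dd x\ge\frac1K\big(\|u\|_\e^2+\|\Le u\|^2\big)-K\|u\|_{L^1}^2
\end{equation}
for all $u\in H^1(\Omega)$ and $0<\e\le\e_0$.
\end{theorem}
\begin{proof}
Cover $\partial\Omega$ by neighbourhoods $O_1,\dots,O_N$ from Lemma \ref{bent}. We choose $\chi_0,\dots,\chi_N\in C^2(\bar\Omega)$ such that $\sum_i\chi_i^2=1$, $\operatorname{supp}\chi_0\subset\Omega$, $\operatorname{supp}\chi_i\subset O_i$ for $i\ge1$, and $\partial_\nu\chi_i=0$ near $\partial\Omega$. To obtain them, extend a partition of unity on $\partial\Omega$ constantly along the normals, multiply by a cut-off function of $d$, add an interior function and normalize. The estimate of Lemma \ref{bent} holds for every $\chi_iu$. For $i=0$ it is trivial, because $\chi_0=0$ on $\Sigma_\e$.

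Ad $\De$: We write $\nabla(\chi_iu)(x)-\nabla(\chi_iu)(y)=\chi_i(x)(\nabla u(x)-\nabla u(y))+r_i(x,y)$ with
\[
r_i(x,y):=(\chi_i(x)-\chi_i(y))\nabla u(y)+(u\nabla\chi_i)(x)-(u\nabla\chi_i)(y).
\]
Lemma \ref{split} gives $\iint J_\e|r_i|^2\le K\|u\|_{H^1}^2$. Thus $\sum_i\De(\nabla(\chi_iu))$ differs from $\De(\nabla u)$ by at most $K\|u\|_{H^1}\|u\|_\e$. Since $\partial_\nu(\chi_iu)=\chi_i\partial_\nu u$ on $\Sigma_\e$, the same is true of $\sum_i\|\chi_iu\|_\e^2$ and $\|u\|_\e^2$.

Ad $\Be$: From $1-\sum_i\chi_i(x)\chi_i(y)=\frac12\sum_i(\chi_i(x)-\chi_i(y))^2$, we get
\begin{multline*}
\sum_i\big(\partial_\nu(\chi_iu),\Be(\chi_iu)\big)-(\partial_\nu u,\Be u)\\
=\frac12\int_{\Sigma_\e}\partial_\nu u(x)\int_{\partial\Omega}J_\e(x-y)\sum_i(\chi_i(x)-\chi_i(y))^2u(y)\dd S_y\dd x.
\end{multline*}
The inner integral has $L^2$-norm at most $K\e^{-1/2}\|u\|_{\partial\Omega}$. So the right-hand side is bounded in modulus by $K\sqrt\e\|u\|_\e\|u\|_{H^1}$.

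Summing the local estimates and using \eqref{QQ}, we find
\[
\Qe(u)\ge(K^{-1}-K\e)\|u\|_\e^2-K\|u\|_{H^1}\|u\|_\e.
\]
Young's inequality, \eqref{ehr} and Lemma \ref{upper} now give \eqref{reilly}.
\end{proof}

\begin{remark}
For $n=2$, assumption (J2) cannot be omitted from Theorem \ref{main}. Consider kernels with (J1) that concentrate on the unit circle. Their marginals eventually satisfy $\|j\|_{L^1(\R)}\le5$, and they converge as measures to a multiple of $(1-s^2)^{-1/2}$. Hence $\|j\|_{(1/2,1)}\to\infty$. Define $w$ by $w'=2$ on $(0,\frac12)$, $w'=-j/40$ on $(\frac12,1)$ and $w=0$ on $[1,\infty)$. Then $w-w(0)\ge\frac12$ on $(\frac12,1)$, and
\[
Q:=\frac12\int_0^\infty\!\!\int_0^\infty j(s-t)\big(w'(s)-w'(t)\big)^2\dd t\dd s+\int_0^1jw'\,(w-w(0))\dd s\le25-\frac{\|j\|_{(1/2,1)}^2}{160}.
\]
Fix a kernel with $Q<0$. Let $\Omega$ coincide with $\R^2_+$ near the origin, and let $u_\e:=\e^{3/2}\chi(x_1)w(x_2/\e)$ there, extended by zero, for a smooth $\chi\ne0$ with small support. Then $u_\e\to0$ in $H^1(\Omega)$, whereas \eqref{comm} and rescaling give $\Qe(u_\e)\to Q\|\chi\|_\R^2<0$.
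\end{remark}

\section{Nonlocal-to-Local Convergence of the Degenerate Cahn-Hilliard Equation}\label{sec:CH}
Assume (A1), (A2) and the hypotheses of Theorem \ref{main}. To treat \eqref{CH} as the case $\e=0$, we put $\mathcal L_0:=-\Delta$, $\mathcal D_0(c):=\|\nabla c\|^2$, $\mathcal Q_0(c):=\|\Delta c\|^2$ and $c_{0,0}:=c_0$. The energy is $\mathcal E_\e(c):=\frac12\De(c)+\int_\Omega f(c)\dd x$. We regard $\Phi$ as a continuous function $\bar I\to[0,\infty]$. Since $\nabla c=0$ a.e.\ on $\{c\in\partial I\}$, we set $f''(c)\nabla c:=0$ there.

\begin{definition}\label{weak}
Let $\e\ge0$ and let $c\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ take values in $\bar I$, with $q(c)\nabla c\in L^1(\Omega_T)^n$. If $\e=0$, we also require $c\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N)$. We call $c$ a \emph{weak solution} if there is $\mathbf g\in L^2(\Omega_T)^n$ such that
\begin{align}
&\int_{\Omega_T}\big(c\,\partial_t\varphi-\sqrt{m(c)}\,\mathbf g\cdot\nabla\varphi\big)+\int_\Omega c_{0,\e}\varphi(0)=0,\label{W1}\\
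&\int_{\Omega_T}\sqrt{m(c)}\,\mathbf g\cdot X=\int_{\Omega_T}\big(-\Le c\,\Div(m(c)X)+q(c)\nabla c\cdot X\big)\label{W2}
\end{align}
for all $\varphi\in C^1(\overline{\Omega_T})$ with $\varphi(T)=0$ and all $X\in C([0,T];C^1(\bar\Omega))^n$ with $X\cdot\bn=0$ on $\partial\Omega$, and such that, for a.e.\ $t$,
\begin{align}
&\mathcal E_\e(c(t))+\int_0^t\|\mathbf g\|^2\le\mathcal E_\e(c_{0,\e}),\label{W3}\\
&\int_\Omega\Phi(c(t))+\int_0^t\Qe(c)+\int_{\Omega_t}f''(c)|\nabla c|^2\le\int_\Omega\Phi(c_{0,\e}).\label{W4}
\end{align}
\end{definition}
The field $\mathbf g$ represents $\sqrt{m(c)}\nabla\mu$. For $\e=0$, the equations \eqref{W1}--\eqref{W2} are the flux formulation of \cite{EG}.

\begin{theorem}\label{conv}
There is $\e_1>0$ with the following properties.
\begin{enumerate}
\item Let $0<\e\le\e_1$, and let $c_{0,\e}\in L^2(\Omega)$ take values in $\bar I$ with $f(c_{0,\e}),\Phi(c_{0,\e})\in L^1(\Omega)$. Then \eqref{NLCH} has a weak solution.
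\item Let in addition $c_0\in H^1(\Omega)$ and, as $\e\searrow0$,
\[
c_{0,\e}\to c_0\text{ in }L^2(\Omega),\quad\mathcal E_\e(c_{0,\e})\to\mathcal E_0(c_0)<\infty,\quad\int_\Omega\Phi(c_{0,\e})\to\int_\Omega\Phi(c_0)<\infty.
\]
Then every sequence of weak solutions $c_\e$ of \eqref{NLCH} with $\e\searrow0$ has a subsequence such that
\[
c_\e\to c\text{ in }L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad\Le c_\e\rightharpoonup-\Delta c\text{ in }L^2(\Omega_T),
\]
where $c$ is a weak solution of \eqref{CH}. In particular, $c\in L^2(0,T;H^2(\Omega))$ and $\partial_\bn c=0$.
\end{enumerate}
\end{theorem}
One may take $c_{0,\e}=c_0$ for any $c_0$ of finite energy and entropy. Indeed, $\De(c_0)\to\|\nabla c_0\|^2$ by Lemmas \ref{split} and \ref{upper} and the density of $H^2_N$ in $H^1(\Omega)$.

\begin{proof}
We prove the second assertion first.

\emph{Step 1: Uniform bounds.} By \eqref{W1} and $c_\e\ge0$, the norm $\|c_\e(t)\|_{L^1}$ is conserved. Since $f''\ge-\alpha$, we have $f(s)\ge-K(1+s^2)$. Thus \eqref{W3} and \eqref{ehr} give
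\begin{equation}\label{b1}
\operatorname*{ess\,sup}_{t\in(0,T)}\Big(N_\e(c_\e)^2+\int_\Omega|f(c_\e)|\Big)+\|\mathbf g_\e\|_{\Omega_T}^2\le K.
\end{equation}
For small $\e$, Theorem \ref{main} and \eqref{ehr} imply
\begin{equation}\label{coer}
\Qe(u)-\alpha\|\nabla u\|^2\ge K^{-1}\big(\|u\|_\e^2+\|\Le u\|^2\big)-K\|u\|_{L^1}^2.
\end{equation}
Hence \eqref{W4} yields
\begin{equation}\label{b2}
\int_0^T\big(\|c_\e\|_\e^2+\|\Le c_\e\|^2\big)+\int_{\Omega_T}|f''(c_\e)||\nabla c_\e|^2\le K.
\end{equation}

\emph{Step 2: Compactness and the boundary condition.} The fluxes $\sqrt{m(c_\e)}\mathbf g_\e$ are bounded in $L^2(0,T;L^1)$, so $\partial_tc_\e$ is bounded in $L^2(0,T;H^{-\ell})$. By the Aubin-Lions-Simon lemma, $c_\e\to c$ in $C([0,T];H^{-\ell})$ along a subsequence. From \eqref{dec} and \eqref{b1}, we get $c\in L^\infty(0,T;H^1)$. Put $e:=c_\e-c$. Then $N_\e(e)$ is bounded in $L^\infty(0,T)$, and \eqref{ehr} shows $e\to0$ in $L^\infty(0,T;L^2)$. We may assume that $c_\e\to c$ a.e., and that $\mathbf g_\e\rightharpoonup\mathbf g$ and $\Le c_\e\rightharpoonup w$ in $L^2(\Omega_T)$.

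For $\phi\in H_N^2$, Lemma \ref{upper} gives
\[
(\Le c_\e,\phi)=(c_\e,\Le\phi)\to-(c,\Delta\phi)\quad\text{in }L^\infty(0,T).
\]
Since the Neumann Laplacian is self-adjoint, $c\in L^2(0,T;H_N^2)$ and $w=-\Delta c$. By Lemma \ref{dual} and \eqref{b2}, $\|e\|_\e$ is bounded in $L^2(0,T)$. Now \eqref{ehr} gives $e\to0$ in $L^2(0,T;H^1)$.

\emph{Step 3: The equations.} By (A1), we have $\sqrt{m(c_\e)}\to\sqrt{m(c)}$ and $\Div(m(c_\e)X)\to\Div(m(c)X)$ in $L^2(\Omega_T)$. This settles all terms of \eqref{W1}--\eqref{W2} except the one containing $q$. Let $P(s):=\int_{1/2}^sq$. By (A2) and \eqref{b1},
\[
\|q(c_\e)\nabla c_\e\|_{L^1(\Omega)}^2\le K\int_\Omega|f''(c_\e)||\nabla c_\e|^2.
\]
Moreover, $|c_\e(t)|\le K$, and hence $|P(c_\e(t))|\le K$, on at least half of $\Omega$. Poincar\'e's inequality, applied first to truncations of $c_\e$, shows that $P(c_\e)$ is bounded in $L^2(0,T;W^{1,1})\hookrightarrow L^{n/(n-1)}(\Omega_T)$. Thus $P(c_\e)\to P(c)$ in $L^1(\Omega_T)$ by Vitali's theorem.

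If $\psi\in C_c(I)$ and $\psi^2\le f''+\alpha$, then $\psi(c_\e)\nabla c_\e\rightharpoonup\psi(c)\nabla c$ in $L^2(\Omega_T)$. Taking the supremum over such $\psi$, we find
\begin{equation}\label{lsc}
\int_{\Omega_t}(f''(c)+\alpha)|\nabla c|^2\le\liminf_{\e\searrow0}\int_{\Omega_t}(f''(c_\e)+\alpha)|\nabla c_\e|^2.
\end{equation}
Also $f(c)\in L^\infty(0,T;L^1)$ by Fatou's lemma. As before, it follows that $\nabla P(c)=q(c)\nabla c\in L^1(\Omega_T)^n$. Therefore
\[
\int_{\Omega_T}q(c_\e)\nabla c_\e\cdot X=-\int_{\Omega_T}P(c_\e)\Div X\to\int_{\Omega_T}q(c)\nabla c\cdot X.
\]

\emph{Step 4: The inequalities.} For a.e.\ $t$, we have $\De(c_\e)\ge2(c_\e,\Le c)-(c,\Le c)\to\|\nabla c\|^2$. Together with Fatou's lemma, this gives \eqref{W3} for $\e=0$. For \eqref{W4}, we write
\[
\Qe(c_\e)=-(\Delta c,\Le c_\e)+\Qe(e)+(\nabla e,\nabla\Le c).
\]
The time integral of the first term tends to $\int_0^t\|\Delta c\|^2$, and $\Qe(e)\ge-K\|e\|^2$. For every $z\in L^2(0,T;H^1)$, inequality \eqref{duality} gives
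\[
|(\nabla e,\nabla\Le c)|\le K\|e\|_\e\big(\|\Le c-z\|+\e\|\nabla\Le c\|+\e\|\nabla z\|\big)+\|\nabla e\|\|\nabla z\|.
\]
By Lemma \ref{upper} and dominated convergence, the upper limit of its time integral is at most $K\|\Delta c+z\|_{\Omega_T}$, which can be made arbitrarily small. With \eqref{lsc} and Fatou's lemma for $\Phi$, we obtain \eqref{W4} for $\e=0$.

\emph{Step 5: Existence.} We fix $\e$ and regularize in the usual way, cf.\ \cite{EG,FGR,ES1}. Let $\pi_\delta$ be the projection of $\R$ onto $[\delta,1-\delta]$ if $I=(0,1)$, and onto $[\delta,1/\delta]$ otherwise. Put $m_\delta:=m\circ\pi_\delta$. Define $f_\delta,\Phi_\delta\in C^2(\R)$ by $f_\delta''=f''\circ\pi_\delta$ and $\Phi_\delta''=1/m_\delta$, with $f_\delta=f$ and $\Phi_\delta=\Phi$ on the range of $\pi_\delta$. For $v\in L^2(\Omega_T)$, consider the linear problem
\[
\partial_tc=\Div\big(m_\delta(v)(\nabla\Le c+f_\delta''(v)\nabla c)\big),\qquad c(0)=\pi_\delta c_{0,\e},
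\]
with zero flux on $\partial\Omega$. Up to an operator that is bounded on $L^2$, the term $\nabla\Le c$ equals $a_\e\nabla c$, where $a_\e(x):=\int_\Omega J_\e(x-y)\dd y\ge\e^{-2}/K\ge\alpha+1$. By Lions' theorem, there is a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, and it is bounded there independently of $v$. The map $v\mapsto c$ thus has relatively compact range in $L^2(\Omega_T)$. It is continuous, by dominated convergence of the coefficients and uniqueness. Schauder's theorem provides a fixed point $c_\delta$. Testing with $\mu_\delta:=\Le c_\delta+f_\delta'(c_\delta)$ and with $\Phi_\delta'(c_\delta)$ gives \eqref{W3} and \eqref{W4} for the regularized problem, with $\mathbf g_\delta:=\sqrt{m_\delta(c_\delta)}\nabla\mu_\delta$.

Add to $f$ and $f_\delta$ the quadratic polynomial for which the sums $h$, $h_\delta$ satisfy $h''=f''+\alpha$ and $h(\frac12)=h'(\frac12)=0$. By convexity,
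\begin{equation}\label{order}
0\le h\circ\pi_\delta\le h_\delta\ \text{ on }\R,\qquad h\circ\pi_\delta\le h\ \text{ on }\bar I,
\end{equation}
and the same holds for $\Phi$ and $\Phi_\delta$. Hence the initial energies and entropies converge as $\delta\searrow0$, and $m_\delta,f_\delta$ satisfy the growth condition in (A2) uniformly. By (A1), $\operatorname{dist}(s,\bar I)^2\le K\delta\Phi_\delta(s)$. Conservation of mass therefore gives $\|c_\delta\|_{L^1}^2\le K(1+\int_\Omega\Phi_\delta(c_\delta))$. By \eqref{W4}, \eqref{coer} and Gronwall's lemma, both sides are bounded. So the bounds of Step 1 hold uniformly in $\delta$.

Along a subsequence, $c_\delta\to c$ weakly in $L^2(0,T;H^1)$ and, by the Aubin-Lions lemma, strongly in $L^2(\Omega_T)$ and a.e. The entropy bound shows that $c$ takes values in $\bar I$. We have $m_\delta(c_\delta)\to m(c)$ and $\nabla\Le c_\delta\rightharpoonup\nabla\Le c$ in $L^2(\Omega_T)$. The potential term and \eqref{lsc} are treated as in Step 3, with $P_\delta(s):=\int_{1/2}^sq\circ\pi_\delta$; that argument used only weak convergence of the gradients. This proves \eqref{W1}--\eqref{W2}. By \eqref{coer}, the bounded quadratic form $\Qe(u)-\alpha\|\nabla u\|^2+K\|u\|^2$ on $H^1(\Omega)$ is non-negative, so its time integral is weakly lower semicontinuous. Together with \eqref{order} and Fatou's lemma, this gives \eqref{W3}--\eqref{W4}.
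\end{proof}

If the local solution is smooth and separated from the pure phases, the whole family converges with a rate. The nonlocal solutions need not be separated. As in \cite{AH}, we combine a consistency estimate with Gronwall's lemma, but the $H^{-1}$-distance is replaced by
\[
H(u|c):=\int_\Omega\big(\Phi(u)-\Phi(c)-\Phi'(c)(u-c)\big)\dd x.
\]

\begin{theorem}\label{rate}
Let $I=(0,1)$, $m\in C^2(\bar I)$ and $f\in C^3(I)$. Let $c\in C^1(\overline{\Omega_T})\cap C([0,T];C^4(\bar\Omega))$ be a classical solution of \eqref{CH} with $0<c<1$ on $\overline{\Omega_T}$. Then, for small $\e$, every weak solution $c_\e$ of \eqref{NLCH} satisfies
\[
\|c_\e-c\|_{L^\infty(0,T;L^2)}^2+\|c_\e-c\|_{L^2(0,T;H^1)}^2+\|\Le c_\e+\Delta c\|_{\Omega_T}^2\le K\big(\e+H(c_{0,\e}|c_0)\big).
\]
\end{theorem}
\begin{proof}
We may assume that the right-hand side is finite. Let $e:=c_\e-c$ and
\[
X:=\nabla\Phi'(c)=\frac{\nabla c}{m(c)},\qquad Y:=(m(c_\e)-m(c))X,\qquad Z:=m'(c)eX.
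\]
These fields are tangential on $\partial\Omega$, and $|Y|\le K|e|$, $|\Div Y|\le K(|e|+|\nabla e|)$, $|Y-Z|\le Ke^2$. We use \eqref{W4}, and \eqref{W1}--\eqref{W2} on $(0,t)$ with the test functions $\Phi'(c)$ and $X$. For a.e.\ $t$, this gives
\[
H(c_\e(t)|c(t))\le H(c_{0,\e}|c_0)+\int_{\Omega_t}\Big(\big(m(c_\e)X-\nabla c_\e\big)\cdot\big(\nabla\Le c_\e+f''(c_\e)\nabla c_\e\big)-\frac{e\,\partial_tc}{m(c)}\Big).
\]
Here $m(c_\e)X-\nabla c_\e=Y-\nabla e$, and $-\int_\Omega e\,\partial_tc/m(c)=(\nabla e-Z,\nabla\mu)$ by \eqref{CH}. So the integral equals $\int_0^t(A_1+A_2)$, where
\begin{align*}
A_1&:=(Y-\nabla e,\nabla\Le c_\e)-(\nabla e-Z,\nabla\Delta c),\\
A_2&:=\int_\Omega\big(f''(c_\e)\nabla c_\e\cdot(Y-\nabla e)+f''(c)\nabla c\cdot(\nabla e-Z)\big).
\end{align*}

Ad $A_1$: By Lemma \ref{upper}, $\rho:=\Le c+\Delta c$ satisfies $\|\rho\|+\e\|\nabla\rho\|\le K\sqrt\e$. Using that lemma again and \eqref{duality}, we get
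\begin{align*}
A_1&=-\Qe(e)-(\nabla e,\nabla\rho)-(\Div Y,\Le e+\rho)-(Y-Z,\nabla\Delta c)\\
&\le-\Qe(e)+K\big(\sqrt\e+\|e\|_{H^1}\big)\|e\|_\e.
\end{align*}

Ad $A_2$: Choose $\delta>0$ with $2\delta\le c\le1-2\delta$. On $\{|e|\le\delta\}$, the integrand equals
\[
\big(f''(c_\e)\nabla c_\e-f''(c)\nabla c\big)\cdot(Y-\nabla e)+f''(c)\nabla c\cdot(Y-Z)\le K(e^2+|\nabla e|^2).
\]
On $\{|e|>\delta\}$, its first summand is $q(c_\e)\nabla c_\e\cdot X-f''(c_\e)|\nabla c_\e|^2$. Since $q$ is bounded and $f''\ge-\alpha$, the integrand is at most $K(1+|\nabla e|^2)\le K(\delta^{-2}e^2+|\nabla e|^2)$ there. Hence $A_2\le K\|e\|_{H^1}^2$.

Theorem \ref{main}, \eqref{ehr} and Young's inequality yield $A_1+A_2\le-K^{-1}\|e\|_\e^2+K\e+K\|e\|^2$. As $\|e\|^2\le2(\max m)H(c_\e|c)$, Gronwall's lemma bounds $\operatorname{ess\,sup}_t\|e\|^2+\int_0^T\|e\|_\e^2$ as required. Finally, $\Le c_\e+\Delta c=\Le e+\rho$.
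\end{proof}

\begin{remark}
Since \eqref{reilly} is uniform in $\e$, it can be integrated over $\e$ to treat singular kernels. For $s\in(0,1)$, the regional fractional Laplacian $\mathcal A\colon H^s(\Omega)\to H^s(\Omega)'$ is given by
\[
\langle\mathcal Au,v\rangle:=\frac12\int_\Omega\!\int_\Omega\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\dd y\dd x.
\]
Interior $H^{2s}$-regularity for $s>\frac12$ is contained in \cite{ABG}, and a global Schauder theory is developed in \cite{FR}. The next theorem gives $H^{2s}$-regularity up to the boundary. Let $(\phi_i)$ be an orthonormal basis of Neumann eigenfunctions of $1-\Delta$ with eigenvalues $\lambda_i$, and let $V_\sigma$ be the associated Hilbert scale with norms $\|u\|_{V_\sigma}^2=\sum_i\lambda_i^\sigma u_i^2$, where $u_i=\langle u,\phi_i\rangle$. By interpolation, $V_\sigma=H^\sigma(\Omega)$ for $\sigma\in[0,1]$ and $V_\sigma\hookrightarrow H^\sigma(\Omega)$ for $\sigma\in[0,2]$.
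\end{remark}

\begin{theorem}
For every $s\in(0,1)$, we have $\{u\in H^s(\Omega):\mathcal Au\in L^2(\Omega)\}=V_{2s}$. Thus the regional and the spectral Neumann fractional Laplacian have the same domain, and on it $\|u\|_{H^{2s}(\Omega)}\le K(\|\mathcal Au\|+\|u\|)$.
\end{theorem}
\begin{proof}
Let $b_i:=\min\{\lambda_i,\e^{-2}\}$ and $S:=\sum_i\lambda_ib_iu_i^2$ for $u\in H^1(\Omega)$. Splitting $u$ at $\lambda_i=\e^{-2}$ and using Lemma \ref{dual} gives $\|u\|_\e^2\le KS$. Conversely, $w:=\sum_ib_iu_i\phi_i$ satisfies $(u,w)_{H^1}=S$ and $\|w\|^2+\e^2\|\nabla w\|^2\le2S$, so \eqref{duality} gives $S\le K\|u\|_\e^2$. It follows that $\int_0^{\e_0}\|u\|_\e^2\,\e^{1-2s}\dd\e$ is equivalent to $\|u\|_{V_{1+s}}^2$.

Fix $J$ with (J1) and (J2). By scaling, $|x|^{-n-2s}=\gamma\int_0^\infty J_\e(x)\e^{1-2s}\dd\e$ for some $\gamma>0$. Consider
\[
a(u,v):=\gamma\int_0^\infty(\Le u,v)_{H^1}\,\e^{1-2s}\dd\e+M(u,v)_{H^1}.
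\]
For $\e\le\e_0$, Lemma \ref{upper} and \eqref{duality} give $|(\Le u,v)_{H^1}|\le K\|u\|_\e\|v\|_\e$. For $\e\ge\e_0$, Young's convolution inequality gives $\|\Le u\|_{H^1}\le K\e^{-2}\|u\|_{H^1}$. So $a$ is bounded on $V_{1+s}$, and by Theorem \ref{main} it is coercive for large $M$. Moreover, $a(u,\phi_i)=\lambda_i\langle(\mathcal A+M)u,\phi_i\rangle$, and $V_{1-s}$ is the dual of $V_{1+s}$ with respect to the $H^1$-pairing. By the Lax-Milgram lemma, $\mathcal A+M\colon V_{1+s}\to V_{1-s}$ is an isomorphism, and so is $\mathcal A+M\colon V_s\to V_{-s}$. Interpolating this operator and its inverse shows that $\mathcal A+M\colon V_{2s}\to L^2(\Omega)$ is an isomorphism, which is the claim.
\end{proof}

\end{document}
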